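\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rem}{\vspace{3mm}\noindent{\bf Remark.}}{\vspace{3mm}}
\newcommand{\Pf}{\noindent {\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\operatorname{e}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\area}{\operatorname{area}}
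\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dg}[1]{\langle #1\rangle}

\title{Massey products and algebraic relations between Fukaya products on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Our starting point is Polishchuk's comparison \cite{P1} of triple products
on the two sides of mirror symmetry for an elliptic curve. The univalued
triple Massey products computed there are ratios of theta-functions, the
corresponding Fukaya products are series counting quadrangles in a torus,
and their equality gives identities such as that of Kronecker.
The purpose of this paper is to extend this result to all the products
$m_k$ and to prove its converse. We do so by finding all algebraic
relations between Fukaya products, viewed as functions of the modular
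parameter $\tau$, over the field of theta-functions.

Let us recall what is known. The transversal Fukaya products are homotopic
to the products of the derived category \cite{P2}. Every $m_3$ can be
expressed through theta-functions and Appell's function, which counts
trapezoids \cite{P3}. In the same paper Polishchuk conjectured that an
indefinite theta series of signature $(1,1)$ is modular exactly when it
comes from a universal univalued triple Massey product; Pasol and
Polishchuk \cite{PP} showed that all of Hecke's series arise in this way.
Certain series counting pentagons were expressed through Appell's function
in \cite{BRZ} and \cite{BKZ1}. Finally, Bringmann, Kaszian and Zhou
\cite{BKZ2} proved that the series counting convex $N$-gons are
combinations of mock modular forms of depth at most $N-3$.

The answer we obtain is the following. To any transversal collection of
geodesic circles with unitary local systems of rank one we attach a
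unipotent group $H$ of homotopies. Its Lie algebra has one generator for
each $A>0$, a signed sum over the triangles of area $A$. We prove that over
the field of theta-functions {\it the Fukaya $A_\infty$-structure is the
generic point of its $H$-orbit} (Theorem \ref{main}). If the positions of
the circles avoid a locally finite set of hyperplanes, then $H$ consists of
all cyclic homotopies respecting the evident symmetries of the
configuration. In that case {\it a polynomial in the products
$m_2,m_3,\ldots$ can be expressed through theta-functions if and only if
its value is invariant under these homotopies}, that is, if it is a
univalued Massey product in a wide sense. This is a version of
Polishchuk's conjecture for all $k$ and for non-linear expressions.
On the exceptional hyperplanes the same criterion holds with the smaller
group $H$.

As an application we show that each $m_k$ contains series which are
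transcendental over all lower products. In particular, the theorem of
\cite{P3} on $m_3$ fails for every $k\ge4$. We also list the shapes of
polygons for which it does survive.

The proof uses the modular completions of the polygon series. Their
existence is not new (see \cite{Zw}, \cite{ABMP}, \cite{BKZ2}). We
construct them by the method of Funke and Kudla \cite{FK}, integrating the
Kudla--Millson form \cite{KM} over the hyperbolic polytope of Bavard and
Ghys \cite{BG}. What matters for us is that all the products are completed
at once by a single element of $H$, given by iterated integrals of theta
series of weight $3/2$ (for such integrals in another setting see
\cite{Man}). The asymptotics of this element at one cusp forces every
algebraic relation to be $H$-invariant.

We write $\e(z)=\exp(2\pi iz)$ and
$\theta(z,\tau)=\sum_n\e(\tau n^2/2+nz)$. The variable $\tau$ lies in the
upper half-plane $\HH$, and $v=\operatorname{Im}\tau$.

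\section{Fukaya products and homotopies}

\subsection{The potential}
Fix $\la_1,\ldots,\la_n\in\Q$ and $y,\beta\in\R^n$. Let
$L_i\subset T=\R^2/\Z^2$ be the image of the line $\{(t,\la_it-y_i)\}$,
with the local system whose holonomy along a path of horizontal
displacement $t$ is $\e(-\beta_it)$. (Vertical circles can be avoided by a
change of basis in $\Z^2$.) We always assume that the configuration is
{\it transversal}: the circles are distinct and no three have a common
point. This is an open condition on $y$, invariant under $\Z^n$; the
connected components of the set of such $y$ are called {\it chambers}.

The lifts of $L_i$ to the plane are obtained by replacing $y_i$ with
$h_i\in y_i+\Z+\Z\la_i$. A {\it figure} on a set of circles is a choice of
their lifts, up to simultaneous translation by $\Z^2$. When $y$ varies we
carry figures along by keeping $h-y$ fixed. In particular, this identifies
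the sets $L_i\cap L_j$ for different $y$.

Consider the quiver with vertices $1,\ldots,n$ which has, for
$\la_i>\la_j$ and $p\in L_i\cap L_j$, arrows $x_p:i\to j$ and
$\xi_p:j\to i$. They correspond to the basic morphisms of degree $1$ and
$0$ respectively. The {\it angle} of an arrow $i\to j$ is the angle in
$(0,\pi)$ by which $L_i$ must be turned clockwise to become parallel to
$L_j$. A {\it word} is a closed path of length $N\ge3$ which visits no
vertex twice and contains exactly two $\xi$'s. The last condition says that
its angles add up to $2\pi$. For a word $a_1\ldots a_{k+1}$ the Fukaya
product is defined by
$$\dg{m_k(a_1,\ldots,a_k),a_{k+1}}=\sum_\Pi\pm\e(\tau\area\Pi)\hol\Pi$$
(see \cite{P2}). Here $\Pi$ runs over the convex polygons, up to $\Z^2$,
whose sides lie over the given circles and whose vertices in clockwise
order lie over $a_1,\ldots,a_{k+1}$. The holonomy is taken clockwise. The
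sign is $1$ if the side from $a_{k+1}$ to $a_1$ goes to the right, and
$(-1)^k$ otherwise. These are all the products between distinct objects.

Let $\WW$ be the finite-dimensional complex space spanned by the words
modulo cyclic rotation, where carrying a $\xi$ from the end to the
beginning changes the sign. All the products are encoded in the
{\it potential}
$$W(\tau)=W(\tau;y,\beta)=\sum_\Pi(-1)^{l(\Pi)}\e(\tau\area\Pi)\hol\Pi
\cdot w(\Pi)\in\WW,$$
where $w(\Pi)$ is the word read clockwise from the rightmost vertex and
$l(\Pi)$ is the number of sides going to the left. Indeed, the coefficient
of $a_1\ldots a_{k+1}$ in $W$ is $\dg{m_k(a_1,\ldots,a_k),a_{k+1}}$ times
the suspension sign $(-1)^{\sum_{i=1}^{k+1}(k-i)(\deg a_i+1)}$.
We denote the coefficient of a word $w$ by $W_w$. We give a word of length
$N$, and the corresponding coordinate on $\WW$, the {\it weight}
$(N-2)/2$. The operator $\rho(j)$ multiplies a word of weight $k$ by
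$j^{2k}$.

\subsection{Two groups of homotopies}
In this language (cf. \cite{Kon}, \cite{P2}) the infinitesimal cyclic
homotopies are the derivations of the path algebra which increase length,
preserve the number of $\xi$'s and kill $\sum_p(x_p\xi_p-\xi_px_p)$. They
have the following basis. Take circles with
$\la_{i_0}>\ldots>\la_{i_m}$, $m\ge2$, and points
$a_s\in L_{i_{s-1}}\cap L_{i_s}$, $c\in L_{i_0}\cap L_{i_m}$. Put
\begin{equation}\label{der}
D(x_c)=x_{a_1}\ldots x_{a_m},\qquad
D(\xi_{a_s})=-x_{a_{s+1}}\ldots x_{a_m}\,\xi_c\,x_{a_1}\ldots x_{a_{s-1}},
\end{equation}
and let $D$ kill the other arrows. Note that $D$ replaces an arrow by a
path with the same total angle. These derivations span a nilpotent Lie
algebra, graded by the increase in length. It acts on $\WW$, the paths
which visit a vertex twice being discarded.

A figure $\Phi$ on $L_{i_0},\ldots,L_{i_m}$ determines points $a_s,c$,
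hence a derivation $D_\Phi$. Let $T_\Phi$ be the finite group of
translations of $T$ preserving each of these circles, and set
$\ov D_\Phi=\sum_{t\in T_\Phi}D_{t\Phi}$. We denote by $\fg$ the span of
all $\ov D_\Phi$. Thus we impose on homotopies two properties which Fukaya
products obviously have: only those collections of points occur which close
up in the plane, and translations preserving the circles involved act
trivially.

For $m=2$ a figure is a triangle $\De$. Put $\eps(\De)=1$ if $\De$ lies
above its side of intermediate slope, and $\eps(\De)=-1$ otherwise. Let
$\fh$ be the Lie algebra generated by the elements
\begin{equation}
D_A=\sum_{\area\De=A}\eps(\De)(\hol\De)^{-1}D_\De,\qquad A>0.
\end{equation}

For three fixed circles one has $\area\De=u(h)^2/2$ and
$\hol\De=\e(u(h)u(\beta))$, where $u$ is a linear form involving exactly
the three corresponding variables, $u^2$ is rational, and
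$\sign u(h)=\eps(\De)$ (see \eqref{QB} below). The values $u(h)$ run over
an arithmetic progression. The triangles with a given value form one
$T_\De$-orbit, and $\ov D_\De$ depends on this value periodically.

\begin{lem}\label{gh}
The space $\fg$ is the Lie algebra generated by the elements $\ov D_\De$.
It contains $\fh$, and $\fh=\fg$ for all $y$ outside a locally finite union
of rational affine hyperplanes. If any three circles with distinct slopes
generate $H_1(T,\Z)$, then $\fg$ consists of all infinitesimal cyclic
homotopies.
\end{lem}

\Pf. Up to sign and interchange of $\Phi$ and $\Phi'$, the bracket
$[\ov D_\Phi,\ov D_{\Phi'}]$ is a sum over the pairs
$(t,t')\in T_\Phi\times T_{\Phi'}$ such that the point $c$ of $t'\Phi'$ is
one of the points $a_s$ of $t\Phi$. Each pair contributes the figure
obtained by gluing at this point. Translations act freely on $T$, so these
pairs, if there are any, form one orbit of $T_\Phi\cap T_{\Phi'}$. Hence the
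bracket is $0$ or $\pm\ov D_{\Phi''}$. Every figure $\Phi''$ with $m>2$ is
glued from two smaller ones, which proves the first assertion.

Clearly $D_A\in\fg$. Consider the progressions $u(h)$ and $\pm u'(h')$ for
two different triples of circles, or $u(h)$ and $-u(h')$ for one triple.
They have more than one common point only if their steps are commensurable
and $y$ belongs to a discrete family of parallel rational hyperplanes.
For all other $y$ and all triangles $\De$ of large area $A$, the element
$D_A$ is a non-zero multiple of $\ov D_\De$. By periodicity $\fh=\fg$.

Under the last assumption the groups $T_\Phi$ are trivial. Also, a loop
through any points $a_1,\ldots,a_m,c$ can be made contractible by winding
along the circles, so these points come from a figure.
\ed

Let $H\subset G$ be the complex unipotent groups with Lie algebras
$\fh\subset\fg$.

\subsection{The theorem}
Let $\Om$ be the field of meromorphic functions on $\HH$, and let
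$\MM\subset\Om$ be the subfield generated by holomorphic modular forms of
integral and half-integral weight for congruence subgroups. The
{\it field of theta-functions} $K\subset\Om$ is generated by $\MM$, by all
the functions
$$\theta(a\tau+b,\nu\tau),\qquad a,b\in\R,\quad\nu\in\Q_{>0},$$
and by all functions meromorphic on $\C$, such as $\tau$ and $\e(a\tau)$.
We write $K[\WW]$ for the ring of polynomials on $\WW$ with coefficients
in $K$.

\begin{thm}\label{main}
For every transversal configuration the orbit $H\cdot W$ is defined over
$K$, and $W$ is its generic point over $K$. More precisely:

\noindent{\rm(a)} if $P\in K[\WW]$ and $P(W)=0$, then $P(gW)=0$ for all
$g\in H$;

\noindent{\rm(b)} the ideal $J\subset\Om[\WW]$ of polynomials vanishing at
all the points $gW$, $g\in H$, is spanned by elements of $K[\WW]$. If $y$
and $\beta$ are rational, it is spanned by elements of $\MM[\WW]$.
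\end{thm}

\begin{cor}\label{crit}
For $P\in K[\WW]$ the following conditions are equivalent:
{\rm(i)} $P(W)\in K$; {\rm(ii)} $P(W)$ is algebraic over $K$;
{\rm(iii)} $P(gW)=P(W)$ for all $g\in H$.
The transcendence degree over $K$ of the field generated by the Fukaya
products of the configuration is the dimension of the $\Om$-span of the
vectors $DW$, $D\in\fh$. For rational $y,\beta$ the same holds with $\MM$
in place of $K$.
\end{cor}

\Pf. If (ii) holds then, by (a), $P(gW)$ takes finitely many values. Since
it is a polynomial in $\log g$, this gives (iii). By the theorem
$\Om[\WW]/J=\Om\otimes_KK[W]$, where $K[W]\subset\Om$ is the ring generated
by the coefficients of $W$. Condition (iii) says that the class of $P$ is
proportional to $1$ over $\Om$. Then it is so over $K$, which is (i).
The same isomorphism shows that the transcendence degree is the dimension
of the orbit.
\ed

Let us call $P\in K[\WW]$ a {\it Massey polynomial} if $P(gW)=P(W)$ for all
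$g\in G$. For instance, a univalued triple Massey product is a component of
$m_3$ on a tensor killed by $m_2\otimes1$ and $1\otimes m_2$. The space of
such tensors is defined over $K$, so these products give linear Massey
polynomials. Lemma \ref{gh} and Corollary \ref{crit} imply

\begin{cor}\label{massey}
The value of every Massey polynomial lies in $K$. Conversely, let $y$ lie
outside the hyperplanes of Lemma \ref{gh}, and let $\beta$ be arbitrary.
If $P\in K[\WW]$ is not a Massey polynomial, then $P(W)$ is transcendental
over $K$.
\end{cor}

\begin{rem}
In general one cannot replace $H$ by $G$. Take three circles of slopes
$0$, $1/2$, $1$ with trivial local systems. Any two of them meet once, so
all their triangles give the same derivation $D$. Place them so that the
progression $u(h)$ is proportional to $\frac12+\Z$. Then the contributions
of these triangles to each $D_A$ cancel. Add a second circle of slope $1/2$
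with trivial local system, and count the trapezoids whose shorter base lies
on the first one. This coordinate is $H$-invariant, so the series lies in
$K$. However, $\exp D$ changes it by a non-zero theta series.
\end{rem}

\section{Modular completion as a homotopy}

\subsection{The cone of polygons}
The geometry in this subsection is that of \cite{BG} and \cite{BKZ2}.
Fix a word $w$ of length $N=r+3$ beginning with a $\xi$, and number the
circles it visits by $s\in\Z/N$, starting after this $\xi$. Let $V$ be the
space of collections of lines $\{(t,\la_st-h_s)\}$, $h\in\R^N$, modulo
translations of the plane. The lines $s$ and $s+1$ meet at the abscissa
$t_s=(h_{s+1}-h_s)/(\la_{s+1}-\la_s)$. The signed area and the associated
bilinear form, with $B(h,h)=2Q(h)$, are
\begin{equation}\label{QB}
Q(h)=\frac12\sum_s\frac{(h_{s+1}-h_s)^2}{\la_{s+1}-\la_s},\qquad
B(h,h')=-\sum_sh'_s(t_s-t_{s-1}).
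\end{equation}
Put $\eps_s=-1$ for the sides between the first and the second $\xi$, and
$\eps_s=1$ for the others. Let $\eps_w=\prod\eps_s$ and
$\ell_s=\eps_s(t_s-t_{s-1})$. The cone $C=\{\ell_s>0\text{ for all }s\}$
consists of the convex polygons whose first vertex is the rightmost one;
in $-C$ it is the leftmost one. Let $\chi=1_C+(-1)^r1_{-C}$.

The figures with the vertices prescribed by $w$ form a subset
$\LL_w\subset y+V_\Q$ which is empty or a coset of a lattice. By
transversality no $\ell_s$ vanishes at a point of $\LL_w$. We have
\begin{equation}\label{series}
W_w=\eps_w\sum_{h\in\LL_w}\chi(h)\e(\tau Q(h)+B(h,\beta)).
\end{equation}

Call the side $s$ {\it removable} if the two angles at its ends have sum
less than $\pi$. Deleting such a line from $h$ gives a figure $h^{(s)}$ with
$N-1$ sides. Let $\De_s$ be the triangle formed by the lines $s-1,s,s+1$,
and let $A_s$ be its area. The clockwise order of the sides of $\De_s$ is
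$s+1,s,s-1$, so \eqref{QB} gives
\begin{equation}\label{cut}
Q(h)=Q(h^{(s)})-A_s,\qquad
\e(B(h,\beta))=\e(B(h^{(s)},\beta))(\hol\De_s)^{-1}.
\end{equation}
For the same reason $t_s-t_{s-1}$ has the sign $\eps(\De_s)$ if the side $s$
has the intermediate slope in $\De_s$, and the opposite sign otherwise.
Thus, if $w'$ is the word of $h^{(s)}$, then
\begin{equation}\label{signs}
\eps_w\sign\ell_s(h)=\pm\,\eps(\De_s)\,\eps_{w'},
\end{equation}
where by \eqref{der} the sign $\pm$ is the coefficient of $w$ in
$D_{\De_s}w'$.

Only triangles and parallelograms have no removable side. Hence
\eqref{cut} shows by induction that $Q$ has signature $(1,r)$. The form $Q$
is positive on $\ov C\setminus0$, except on the rays where the polygon
collapses to a segment formed by two parallel sides. So
$$\PP=\{p\in\ov C:\ B(p,p)=1\}$$
is a polytope in hyperbolic $r$-space, possibly with ideal vertices.
If a non-removable side vanishes, the polygon collapses. Therefore the
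facets of $\PP$ correspond to the removable sides, and they are the
polytopes of the shorter words. The map $h\mapsto h^{(s)}$ is the orthogonal
projection to the span of the facet.

Fix a norm on $V$. For $p\in\PP$ consider the positive definite form
$M_p(h)=2B(h,p)^2-B(h,h)$.

\begin{lem}\label{est}
There are constants $c,c'>0$, locally uniform in $y$, such that
$M_p(h)\ge c(|h|+|p|)-c'$ for all $h\in\LL_w$ and $p\in\PP$.
\end{lem}

\Pf. We have $B(h,e)^2\le M_p(h)M_p(e)$ for every $e\in V$. Letting $e$ run
over a basis we get $M_p(h)\gg|h|^2/|p|^2$. Write
$p=\sum p_\alpha e_\alpha$, where $p_\alpha\ge0$ and the $e_\alpha$ generate
the extremal rays of $\ov C$. The terms of
$1=\sum p_\alpha B(e_\alpha,p)$ are non-negative, so the generator $e$ with
the largest coefficient satisfies $B(e,p)\ll1/|p|$. Since
$B(e,p)^2\ge B(e,e)$, for large $|p|$ this $e$ is isotropic. Then by
\eqref{QB} the number $|B(h,e)|$ is proportional to the distance between
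two parallel lines of $h$. It is bounded below, as the circles are distinct.
Since $M_p(e)=2B(e,p)^2$, we get $M_p(h)\gg|p|^2$ for large $|p|$.
The two bounds together imply the lemma.
\ed

Taking $p$ proportional to $h$ we see that $2Q(h)\ge c|h|-c'$ for the terms
of \eqref{series}. So this series converges absolutely and is
$O(1+v^{-r-1})$.

\subsection{Smoothing the cone}
Put $\phi_r(x)=(-d/dx)^r\exp(-\pi x^2)$, and for $h\in\R_{>0}\LL_w$ set
$$k(h,p)=(2\pi)^{-r}\exp(\pi B(h,h))\,\phi_r(B(h,p)),\qquad
E(h)=\int_\PP k(h,p)\,dp,$$
where $dp$ is the hyperbolic volume. For triangles $E=1$. The next lemma is
the computation of \cite{FK} in our situation. We give the proof because
$\PP$ need not be compact.

\begin{lem}\label{kernel}
For $h\in\LL_w$ one has $E(\sqrt t\,h)\to\chi(h)$ as $t\to\infty$, and
$$\frac{d}{dt}E(\sqrt t\,h)=\frac1{\sqrt{2t}}\sum_{s\ \mathrm{removable}}
\sign\ell_s(h)\sqrt{A_s}\,\exp(-2\pi tA_s)\,E(\sqrt t\,h^{(s)}).$$
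\end{lem}

\Pf. Let $f(p)=B(h,p)$ and $\alpha=B(h,h)$. Then $k(\sqrt t\,h,p)$ is a
monic polynomial of degree $r$ in $\sqrt t f$ times
$\exp(-\pi t(f^2-\alpha))$. The function $f^2-\alpha$ is non-negative and
vanishes only where $p$ is proportional to $h$. By Lemma \ref{est} it grows
at least linearly in $|p|$. So the limit is $0$ if $h\notin\pm C$.
If $h=\pm\sqrt\alpha\,p_0$ with $p_0$ in the interior of $\PP$, then
$f^2-\alpha=\alpha\sinh^2\operatorname{dist}(p,p_0)$, and Laplace's method
gives the limit $(\pm1)^r$.

On hyperbolic space $|\nabla f|^2=f^2-\alpha$ and
$\operatorname{div}\nabla f=rf$. Using the recursion
$\phi_{r+1}(x)=2\pi(x\phi_r(x)-r\phi_{r-1}(x))$ we find
\begin{align*}
\frac{d}{dc}\Big|_{c=1}k(ch,p)
&=(2\pi)^{-r}\exp(\pi\alpha)\bigl(2\pi\alpha\phi_r(f)-f\phi_{r+1}(f)\bigr)\\
&=(2\pi)^{1-r}\exp(\pi\alpha)\operatorname{div}(\phi_{r-1}(f)\nabla f).
\end{align*}
On the facet $s$ we have $f=B(h^{(s)},p)$, the outward normal derivative of
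$f$ is the constant $d_s=\sign\ell_s(h)\sqrt{2A_s}$, and
$\alpha=B(h^{(s)},h^{(s)})-d_s^2$. The ideal vertices contribute nothing to
Stokes' formula, by the decay noted above. So the integral over $\PP$ is
$\sum_sd_s\exp(-\pi d_s^2)E(h^{(s)})$. It remains to replace $h$ by
$\sqrt t\,h$.
\ed

\subsection{The homotopy $R$}
Consider the $\fh$-valued function
$$\Xi(\sigma)=\sum_{A>0}\sqrt A\,\e(A\sigma)D_A,\qquad\sigma\in\HH.$$
Its components are finite combinations of the series
$\sum_{m\in a+\Z}m\,\e(bm+\nu\sigma m^2)$ with $a,b\in\R$,
$\nu\in\Q_{>0}$. For rational $x$ there is $c>0$ such that
\begin{equation}\label{decay}
\Xi(x+is)=O\bigl(\exp(-cs-c/s)\bigr),\qquad s>0.
\end{equation}
For large $s$ this is clear. For small $s$, note that $\e(\nu xm^2)$ is a
finite combination of functions $\e(b'm)$ on $a+\Z$. Now apply Poisson
summation: the Fourier transform of $m\exp(-2\pi\nu sm^2)$ is of the same
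type, with $s$ inverted, and vanishes at zero.

Let $R(\tau,\sigma)\in H$ be the solution of
$$\frac{\partial R}{\partial\sigma}=
\frac{-i\,\Xi(\sigma)}{\sqrt{-2i(\tau+\sigma)}}\,R,\qquad R(\tau,i\infty)=1.$$
It is a finite sum of iterated integrals and is holomorphic on
$\HH\times\HH$. By \eqref{decay} it has a vertical limit $R(\tau,x)$ at
every $x\in\Q$.

For $t\ge2v$ define $W(\tau,t)$ by replacing $\chi(h)$ with
$E(\sqrt t\,h)$ in \eqref{series}, and put $\wh W(\tau)=W(\tau,2v)$.
The function $|k(\sqrt t\,h,p)\e(\tau Q(h))|$ is at most a polynomial times
$\exp(-\pi vM_p(h))$. So by Lemma \ref{est} the sum over $h$ and the
integral over $p$ converge absolutely and can be interchanged.

\begin{prop}\label{compl}
One has $\wh W(\tau)=R(\tau,-\ov\tau)\,W(\tau)$.
\end{prop}

\Pf. Let $E^*(h)=\sup_{t\ge2v}|E(\sqrt t\,h)|$. Integrating the equation of
Lemma \ref{kernel} we get
$$E^*(h)\le|\chi(h)|+\sum_s\exp(-4\pi vA_s)E^*(h^{(s)}).$$
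The map $h\mapsto(h^{(s)},\De_s)$ is a bijection between the figures and
the pairs consisting of a shorter figure and a triangle which share the
vertex on the circles $s-1$ and $s+1$. So by \eqref{cut} and induction on
$N$ the series $\sum E^*(h)|\e(\tau Q(h))|$ converges. Hence
$W(\tau,t)\to W(\tau)$ as $t\to\infty$, and we may differentiate in $t$
term by term. Lemma \ref{kernel} together with \eqref{cut} and
\eqref{signs} gives
$$\frac{\partial}{\partial t}W(\tau,t)=
\frac1{\sqrt{2t}}\,\Xi(it-\tau)\,W(\tau,t).$$
Thus $R(\tau,it-\tau)^{-1}W(\tau,t)$ does not depend on $t$, and it equals
$W(\tau)$. Now put $t=2v$.
\ed

\subsection{Functional equation}
For $\gamma\in\Ga(4)$ with lower row $(c,d)$ let
$j_\gamma(\tau)=\theta(0,2\gamma\tau)/\theta(0,2\tau)$, so that
$j_\gamma^2=c\tau+d$. We use the following form of the functional equation
of Siegel theta series. Let $\psi$ be a function on $V_\Q$ supported on a
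lattice and invariant under a sublattice. Then there is $M$, divisible by
$4$ and independent of $p$ and of $a,b\in V$, such that the series
\begin{equation}\label{siegel}
\sum_h\psi(h)\,k(\sqrt{2v}(h+a),p)\,\e\bigl(\tau Q(h+a)+B(h+a/2,b)\bigr)
\end{equation}
is multiplied by $j_\gamma(\tau)^{r+1}$ under
$(\tau;a,b)\mapsto(\gamma\tau;(a,b)\gamma^{-1})$ for $\gamma\in\Ga(M)$.
Indeed, up to a constant and the factor $v^{r/2}$ this is the series of
\cite[Theorem 4.1]{Bo} for the polynomial $B(h,p)^r$, and on a principal
congruence subgroup the Weil representation reduces to a power of the theta
multiplier \cite[\S1]{Sh}.

For $a,b\in\C^n$ let $\dg{B(a,b)}$ be the diagonal operator on $\WW$ which
multiplies each word by $\e(B(a,b))$, computed with the form of that word.
We use the same notation for sums of such expressions. By \eqref{QB} these
operators are induced by rescalings of the arrows.

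\begin{prop}\label{modular}
Fix $y_0,\beta_0\in\Q^n$, and for real $a,b$ set
$$\Theta(\tau;a,b)=\dg{-B(a,\beta_0+b/2)}\,\wh W(\tau;y_0+a,\beta_0+b).$$
There is $M$ such that for $\gamma\in\Ga(M)$ one has
$$\Theta(\gamma\tau;(a,b)\gamma^{-1})=\rho(j_\gamma(\tau))\,\Theta(\tau;a,b),$$
whenever both configurations are transversal.
\end{prop}

\Pf. Each coefficient of $\Theta$ is the integral over $\PP$ of a series
\eqref{siegel}, where $\psi(h)=\eps_w\e(B(h,\beta_0))$ on the set $\LL_w$
taken at $y_0$.
\ed

\section{Algebraic relations}

\subsection{Behaviour at a cusp}
We begin the proof of Theorem \ref{main}(a). A given relation involves
finitely many modular forms and finitely many functions
$\e(a^2\tau/2\nu)\theta(a\tau+b,\nu\tau)$. The latter are series
\eqref{siegel} with $r=0$, up to constants, and have weight $1/2$. In this
subsection and the next we adjoin all these functions to $W$ as additional
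coordinates of positive weight, on which $H$ acts trivially.

Choose $M$ suitable for these functions and for Proposition \ref{modular}
with $y_0=\beta_0=0$. By Dirichlet's approximation theorem there is a
positive $c\in M\Z$ with $c\beta$ so close to $\Z^n$ that $y'=y-c\beta$ is
transversal. Let $\delta\tau=\tau/(c\tau+1)$, and put
$$W'(\tau)=\dg{B(y-y',\beta)/2}\,W(\tau;y',\beta).$$
Let $R'$ and $H'$ be the corresponding conjugates of the homotopy and of
the group of the configuration $(y',\beta)$. For an additional coordinate
$f$ of weight $k$, define that of $W'$ by
$f'(\delta\tau)=j_\delta(\tau)^{2k}f(\tau)$. All the coordinates of $W$ and
$W'$ are absolutely convergent series $\sum c_A\e(A\tau)$ with real $A$.

By Propositions \ref{compl} and \ref{modular} the equality
$$R'\Bigl(\delta\tau,\frac{\sigma}{1-c\sigma}\Bigr)W'(\delta\tau)=
\rho(j_\delta(\tau))R(\tau,\sigma)W(\tau)$$
holds for $\sigma=-\ov\tau$. Both sides are holomorphic in $(\tau,\sigma)$,
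so it holds on $\HH\times\HH$. Letting $\sigma\to1/c$ vertically we obtain
\begin{equation}\label{cusp}
W'(\delta\tau)=\rho(j_\delta(\tau))\,R(\tau,1/c)\,W(\tau).
\end{equation}
Exchanging the two configurations gives
\begin{equation}\label{cusp2}
W(\delta^{-1}\tau)=\rho(j_{\delta^{-1}}(\tau))\,R'(\tau,-1/c)\,W'(\tau).
\end{equation}

Put $\zeta=-i(\tau+1/c)$, so that $j_\delta$ is a constant multiple of
$\zeta^{1/2}$. The element $R(\tau,1/c)$ is made of iterated integrals over
$0<s<\infty$ of the form
$$\Xi(1/c+is)\,(2(s+\zeta))^{-1/2}\,ds.$$
Expand $(s+\zeta)^{-1/2}$ in powers of $s$. Since $|s+\zeta|\ge|\zeta|$,
the remainder after $m$ terms is $O(s^m|\zeta|^{-m-1/2})$. So by
\eqref{decay}, as $\tau\to\infty$ the function $R(\tau,1/c)$ has an
asymptotic expansion
$$\wt R\in H(\C[[\zeta^{-1/2}]])$$
with constant term $1$. We define $\wt R'$ similarly.

\begin{lem}\label{asym}
Let $P_m\in\C[\WW]$, $m\ge m_0$. If $\sum_m\zeta^{-m/2}P_m(W(\tau))$ is an
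asymptotic expansion of zero as $\tau\to+\infty$ along a horizontal line,
then all $P_m(W)$ vanish. The same is true for $W'$.
\end{lem}

\Pf. The first non-zero $P_m(W)$ would be an absolutely convergent series
$\sum c_A\e(A\tau)$ tending to zero along the line. But $c_A$ is the mean
value over the half-line of its product with $\e(-A\tau)$.
\ed

\begin{lem}\label{dense}
No proper algebraic subgroup of $H$ defined over $\C$ contains $\wt R$.
\end{lem}

\Pf. Such a subgroup is connected. Since $\fh$ is nilpotent, its Lie algebra
is killed by a non-zero linear form $\eta$ on $\fh/[\fh,\fh]$. We have
$$\eta(\log R(\tau,1/c))=
-\int_0^\infty\frac{\eta(\Xi(1/c+is))}{\sqrt{2(s+\zeta)}}\,ds.$$
If $\eta(\log\wt R)=0$, then all the moments of $\eta(\Xi(1/c+is))$ vanish.
By \eqref{decay} the Laplace transform of this function is analytic at
zero, so the function itself vanishes. Hence $\eta(D_A)=0$ for all $A$,
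and $\eta=0$.
\ed

\subsection{Proof of part {\rm(a)}}
Let $I,I'\subset\C[\WW]$ be the ideals of relations with constant
coefficients satisfied by $W$ and by $W'$.

Take $P\in I'$ and substitute \eqref{cusp}. The leading term of the
expansion comes from the part of $P$ of highest weight, so by Lemma
\ref{asym} this part lies in $I$. Thus $\operatorname{gr}I'\subset I$, where
$\operatorname{gr}I'$ is the span of the parts of highest weight.
Likewise $\operatorname{gr}I\subset I'$. The polynomials of weight at most
$k$ form a finite-dimensional space, which meets $I$ and
$\operatorname{gr}I$ in subspaces of the same dimension, and similarly for
$I'$. So both inclusions are equalities. Therefore $I=I'$, and this ideal
is homogeneous.

Now let $P\in I$ be homogeneous. Then \eqref{cusp} gives
$P(R(\tau,1/c)W(\tau))=0$, and by Lemma \ref{asym} all the coefficients of
the series $P\circ\wt R$ lie in $I$. So $\wt R$ belongs to the stabilizer
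of $I$ in $H$. By Lemma \ref{dense} the whole group $H$ preserves $I$.
By symmetry so does $H'$.

Finally, after clearing denominators our relation takes the form
$$\sum_\alpha f_\alpha(\tau)P_\alpha(W(\tau))=0,$$
where $P_\alpha\in\C[\WW]$ and the $f_\alpha$ are linearly independent
functions meromorphic on $\C$. Replace $\tau$ by $\delta^{-1}\tau$ and use
\eqref{cusp2}. The functions $f_\alpha(\delta^{-1}\tau)$ are meromorphic at
infinity, and their Laurent series $\wt f_\alpha$ are linearly independent.
By Lemma \ref{asym} the series
$$\sum_\alpha\wt f_\alpha\cdot
P_\alpha\circ\bigl(\rho(j_{\delta^{-1}})\wt R'\bigr)$$
has all its coefficients in $I$. Since $\rho$ and $H'$ preserve $I$, the
same holds for $\sum\wt f_\alpha P_\alpha$. Hence every $P_\alpha$ lies in
$I$, and $P_\alpha(gW)=0$ for $g\in H$.
\ed

\subsection{Equations of the orbit}\label{minors}
We turn to part (b). Let $D_1,\ldots,D_m$ be infinitesimal homotopies
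increasing length by one, and let $U$ be the group they generate. They act
on polynomials by $(DP)(X)=\frac{d}{dt}P(\exp(tD)X)|_{t=0}$. Let $X$ be a
point of $\WW$ over a field containing $\C$, and fix $d\ge0$.

Consider the matrix with entries $(D_{i_1}\ldots D_{i_l}P)(X)$. Its rows
are indexed by the sequences $(i_1,\ldots,i_l)$, $l\ge0$, and its columns
by the monomials $P$ of degree at most $d$. It has finitely many non-zero
rows. Its kernel is the space of polynomials of degree at most $d$
vanishing on $U\cdot X$. Choose a basis of its row space among the rows,
going through them in order of decreasing $l$. The maximal minors of the
chosen rows have the form $F(X)$ with $F\in\C[\WW]$. We call these $F$ the
{\it basic minors} at $X$.

\begin{lem}\label{pl}
The kernel is spanned by vectors whose entries are $0$ or $\pm F(X)$. Each
basic minor satisfies $F(gX)=F(X)$ for all $g\in U$. It is homogeneous for
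every grading of the words for which the $D_i$ are homogeneous.
\end{lem}

\Pf. The first assertion is Cramer's rule. Replacing $X$ by $gX$ adds to
each row a combination of rows with larger $l$. By our choice these are
combinations of chosen rows with larger $l$, so the minors do not change.
Finally, the degree of an entry is the sum of a term depending on its row
and a term depending on its column.
\ed

Suppose that $y$ and $\beta$ are rational, and take $U=H$, $X=W$. By
Proposition \ref{compl} we have $F(W)=F(\wh W)$. This function is
holomorphic, and by Proposition \ref{modular} it transforms as a modular
form. It is bounded by a power of $1+1/v$, so it is holomorphic at the
cusps. Thus $F(W)\in\MM$, which proves (b) in the rational case.

\subsection{Irrational configurations}
In general let $S\subset\R^n$ be the smallest rational subspace such that
$y,\beta\in\Q^n+S$. Write $y=y_0+a_0$ and $\beta=\beta_0+b_0$, where
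$a_0,b_0\in S$, the vectors $y_0,\beta_0$ are rational, and $y_0$ lies in
the chamber of $y$. By minimality of $S$,
\begin{equation}\label{irr}
\text{no non-zero rational linear form on $S$ is rational at both $a_0$
and $b_0$.}
\end{equation}
In this subsection the figures $h$ are taken at $y_0$. For $z\in S_\C$ put
$$X_w(\tau,z)=\eps_w\sum_{h\in\LL_w}\chi(h)\e(\tau Q(h)+B(h,\beta_0+z)).$$
If $a,b\in S$ and $y_0+a$ is in the chamber of $y$, then
\begin{equation}\label{WX}
W(\tau;y_0+a,\beta_0+b)=\dg{\tau Q(a)+B(a,\beta_0+b)}\,X(\tau,a\tau+b).
\end{equation}

The function $X$ extends meromorphically to $\HH\times S_\C$
(cf. \cite{BKZ2}). Indeed, on a given compact set the terms with
$Q(h)\ge L|h|$ converge normally if $L$ is large. For any other term write
$\pm h=\sum p_\alpha e_\alpha$ as in Lemma \ref{est}, and let $e$ be the
generator with the largest coefficient. Then $B(e,h)$ is bounded, and hence
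so are all $p_\alpha$ with $B(e,e_\alpha)>0$. Thus, with finitely many
exceptions, these terms lie on finitely many lattice lines with isotropic
directions. The part of the series over such a line is a sum of at most two
geometric progressions.

To a triangle $\De$ we attach the number $x=|u(h)|$ and the linear form
$\mu=\eps(\De)u|_S$. Only finitely many $\mu$ occur. Put
$$D_{x,\mu}=\sum\eps(\De)\e(-B(h,\beta_0))D_\De,$$
the sum being over the triangles with given $x$ and $\mu$. Let $H_S$ be the
group generated by these elements. Call the quadratic form $Q|_S$ the
{\it index} of a word. By \eqref{cut}, $D_{x,\mu}$ changes the index by
$-\mu^2/2$. Hence the operators $\dg{B(z,z')}$ with $z,z'\in S_\C$
normalize $H_S$.

\begin{lem}\label{HS}
For $a,b$ as in \eqref{WX}, the group $H$ of the configuration
$(y_0+a,\beta_0+b)$ is contained in
$\dg{B(a,\beta_0)}H_S\dg{-B(a,\beta_0)}$. For $(a,b)=(a_0,b_0)$ these two
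groups coincide.
\end{lem}

\Pf. After conjugation the generator $D_A$ with $A=t^2/2$, $t>0$, becomes
$$\sum_\mu\e(-t\mu(b))D_{t-\mu(a),\mu}.$$
This proves the inclusion. Suppose that a linear form $\eta$ kills all these
elements for $(a,b)=(a_0,b_0)$. We must show that it kills each
$D_{x,\mu}$.

Every form $u$ is $\sqrt m$ times a rational form, with $m$ a square-free
positive integer. Accordingly $\eta(D_{x,\mu})=\sum_mc_{m,\mu}(x)$. Here
$c_{m,\mu}$ is a periodic function of $x>0$ supported on a cyclic subgroup
of $\sqrt m\,\Q$, and it vanishes unless $\mu/\sqrt m$ is rational.
Progressions with incommensurable steps have at most one common point, so
for large $t$ and for each $m$ separately
$$\sum_\mu\e(-t\mu(b_0))\,c_{m,\mu}(t-\mu(a_0))=0.$$
If two different forms $\mu,\mu'$ contribute for the same $t$, then
$(\mu-\mu')(a_0)\in\sqrt m\,\Q$. By \eqref{irr} it follows that
$(\mu-\mu')(b_0)\notin\sqrt m\,\Q$. Adding to $t$ the multiples of a common
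period, we get a vanishing sum of geometric progressions with distinct
ratios. Hence all $c_{m,\mu}$ vanish.
\ed

Put $z_0(\tau)=a_0\tau+b_0$. By \eqref{WX} and Lemma \ref{HS}, for each
$\tau$ the orbit $H\cdot W(\tau)$ is the image of
$H_S\cdot X(\tau,z_0(\tau))$ under a diagonal operator whose entries are
exponentials, so they lie in $K$. It remains to show that the latter orbit
is defined over $K$. Apply the construction of \ref{minors} to the point
$X$ over the field of meromorphic functions of $(\tau,z)$, with generators
of $H_S$ chosen among the $D_{x,\mu}$.

\begin{lem}\label{jac}
Let $F$ be a basic minor such that $\varphi=F(X)$ is not identically zero.
Then $\varphi(\tau,z_0(\tau))$ is a non-zero element of $K$.
\end{lem}

\Pf. The polynomial $F$ has a weight $k$ and an index $q$, which is a
rational quadratic form on $S$. Let $q(\cdot,\cdot)$ be the associated
bilinear form. For small $a$ and $z=a\tau+b$, Proposition \ref{compl},
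\eqref{WX} and Lemma \ref{HS} show that $\Theta(\tau;a,b)$ belongs to
$\dg{B(a,z)/2}H_SX(\tau,z)$. Hence
$$F(\Theta(\tau;a,b))=\e(q(a,z)/2)\,\varphi(\tau,z).$$
So by Proposition \ref{modular}, for $\gamma\in\Ga(M)$ with lower row
$(c,d)$,
$$\varphi\Bigl(\gamma\tau,\frac z{c\tau+d}\Bigr)=
j_\gamma(\tau)^{2k}\e\Bigl(\frac{c\,q(z)}{c\tau+d}\Bigr)\varphi(\tau,z).$$
This holds for small $z$, and therefore everywhere. Clearly $\varphi$ is
periodic with respect to a lattice in $S$. For rational $z$ we have
$\varphi(\tau,z)=F(\wh W(\tau;y_0,\beta_0+z))$, which is a modular form as
in \ref{minors}.

Write $q=\sum\pm\nu_il_i^2/2$ with $\nu_i\in\Q_{>0}$ and rational linear
forms $l_i$. Divide $\varphi$ by
$\prod\theta(\nu_il_i(z),\nu_i\tau)^{\pm1}$ and by a power of
$\theta(0,2\tau)$, so as to get a function $\psi$ of weight $0$ and index
$0$. It is invariant under a lattice in $S$ and under some $\Ga(M)$.
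Conjugating the translations by the matrix with rows $(1,0)$ and $(M,1)$,
we see that in suitable rational coordinates $z_i$ on $S$ it has the
periods $1$ and $\tau$ in each $z_i$.

Thus for every $\tau$ the function $\psi(\tau,\cdot)$ is a ratio of linear
combinations of the linearly independent monomials
$f_\alpha=\prod\wp(z_i)^{k_i}\wp'(z_i)^{e_i}$, $e_i\in\{0,1\}$. We normalize
these to weight zero by powers of $\theta(0,2\tau)$. One finite set of
monomials serves for uncountably many $\tau$. Consider the matrix of values
of the corresponding functions $f_\alpha$ and $\psi f_\alpha$ at the
rational points $z$ with all $z_i\notin\Z$. Its entries are modular
functions. Its maximal minors vanish for uncountably many $\tau$, hence
identically. So there is a linear relation, with modular functions as
coefficients, which holds at all these $z$ and therefore everywhere.
We conclude that $\psi=\psi_1/\psi_2$, where $\psi_1,\psi_2$ are non-zero
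combinations of the $f_\alpha$ with such coefficients.

Since $\wp$ and $\wp'$ are rational in theta-functions and modular forms,
we have $\psi_i(\tau,z_0(\tau))\in K$. Suppose that this function vanishes.
Then $\psi_i(\tau,a\tau+b)$ vanishes for all $(a,b)$ in the orbit of
$(a_0,b_0)$ under some $\Ga(M)$. But the points
$$(a_0,b_0)\begin{pmatrix}1+m^2&m+m^2+m^4\\ m&1+m^3\end{pmatrix},
\qquad m\in M\Z,$$
are dense modulo the periods by Weyl's theorem. Indeed, by \eqref{irr} the
value on them of any non-zero integral linear form is a polynomial in $m$
with an irrational non-constant coefficient. So $\psi_i=0$, which is a
contradiction. Finally, by \eqref{irr} the theta factors we divided by do
not vanish at $z=z_0(\tau)$.
\ed

By this lemma the chosen rows remain a basis of the row space after the
substitution $z=z_0(\tau)$, and their minors lie in $K$. In view of Lemma
\ref{pl} this finishes the proof of Theorem \ref{main}.

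\section{Higher compositions and Appell's function}

\subsection{Depth of a polygon}
Let $K_k$ be the field generated over $K$ by the coefficients of
$m_2,\ldots,m_k$ for {\it all} transversal configurations. Thus $K_2=K$,
while $K_3$ contains the series counting trapezoids, which were expressed
through Appell's function in \cite{P1}. Define the {\it depth} of a word
as the largest $m\ge0$ such that some $m+1$ cyclically consecutive angles
have sum less than $\pi$. In other words, it is the largest number of
consecutive sides which can be removed from the polygon.

We will use the following observation. If one configuration is a part of
another, then setting the extra arrows to zero sends the generators $D_A$
of the larger one to those of the smaller one. This gives a surjection of
graded Lie algebras $\fh$, compatible with the projection of the spaces
$\WW$.

\begin{prop}\label{lower}
For $y$ in a dense open subset of $\R^n$ and for every $\beta$ the following
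holds. If $w$ is a word of depth $m\ge1$ and $\LL_w\ne\emptyset$, then
$W_w$ is transcendental over $K_{m+1}$.
\end{prop}

\Pf. We require that $y$ avoid the hyperplanes of Lemma \ref{gh}, and that
each non-empty series \eqref{series} have a unique polygon of least area.
The latter condition is open by Lemma \ref{est}. It holds when
$1,y_1,\ldots,y_n$ are linearly independent over $\Q$, because
$Q(h)-Q(h')\equiv B(y,h-h')$ modulo $\Q$ for $h,h'\in\LL_w$.

Take a polygon with the word $w$. Let $\Phi$ be the figure formed by $m$
consecutive sides which can be removed, together with their two
neighbours. Let $w'$ be the word of the polygon obtained by the removal.
Only one subpath of $w$ visits exactly the circles of $\Phi$, and
translations act freely. So the coefficient of $w$ in $\ov D_\Phi W$ is
$\pm W_{w'}\ne0$.

An algebraic equation for $W_w$ over $K_{m+1}$ involves finitely many other
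configurations. Translating them does not change their products, so we may
assume that their union with the given one is transversal. Lift
$\ov D_\Phi\in\fg=\fh$ to an element $D$ of the algebra $\fh$ of the union
which increases length by $m$. Then $\exp(tD)$ fixes the coefficients of
all words of length at most $m+2$, and it changes $W_w$ by a non-constant
polynomial in $t$. By Theorem \ref{main}(a) our equation would have
infinitely many roots.
\ed

An $N$-gon with only one side on its lower boundary has depth $N-3$.
Hence every step of the tower
$$K=K_2\subset K_3\subset K_4\subset\ldots$$
is a transcendental extension.

\subsection{Reduction to trapezoids}

\begin{prop}\label{upper}
In any transversal configuration, if $w$ has depth $0$ then $W_w\in K$.
If $w$ has depth $1$, then $W_w$ is a polynomial over $K$ in series counting
trapezoids.
\end{prop}

\Pf. An infinitesimal homotopy increasing length by more than the depth of
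$w$ cannot produce the word $w$. So the first assertion follows from
Corollary \ref{crit}.

Let the depth be $1$. For any larger configuration and any $g$ in its group
$H$, the coefficient $(gW)_w$ depends only on the class of $g$ modulo
$[H,H]$. Hence it is a polynomial over $\Om$ in the coefficients
$g_{ab}^c$ of $x_ax_b$ in $(\log g)(x_c)$, where $a,b,c$ are intersection
points of the original circles.

Take three original circles with $\la_i>\la_j>\la_k$, and add a circle $L'$
parallel to $L_j$. Let $a\in L_i\cap L_j$, $b\in L_j\cap L_k$,
$a'\in L_i\cap L'$ and $b'\in L'\cap L_k$. The only removable side of the
trapezoid word $x_ax_b\xi_{b'}\xi_{a'}$ lies on $L_j$, so
\begin{equation}\label{trap}
(gW-W)_{x_ax_b\xi_{b'}\xi_{a'}}=
\sum_{c\in L_i\cap L_k}g_{ab}^c\,W_{x_c\xi_{b'}\xi_{a'}}.
\end{equation}
We claim that the vectors $(W_{x_c\xi_{b'}\xi_{a'}})_c$ span
$\Om^{L_i\cap L_k}$ as $a'$, $b'$ and the local system on $L'$ vary.
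Indeed, distinct triangles with the vertex $a'$ have distinct displacements
along $L'$. So they give distinct Fourier modes in the parameter of this
local system. Since every $c$ is a vertex of some triangle, no non-zero
linear form kills all our vectors.

Choose a basis among them, and move the corresponding copies of $L'$
slightly so that they become distinct and transversal. The determinant
remains non-zero. Do this for all triples $i,j,k$. Then \eqref{trap}
expresses every $g_{ab}^c$ as an affine function over $\Om$ of the
trapezoid coordinates of $gW$. So modulo $J$ the coordinate of $w$ is a
polynomial over $\Om$ in the trapezoid coordinates. By Theorem
\ref{main}(b) this polynomial can be chosen over $K$.
\ed

\begin{cor}
Let $y$ be as in Proposition \ref{lower}. A non-empty series $W_w$ is
algebraic over $K$ if and only if it counts triangles or parallelograms.
It is algebraic over the field generated by $K$ and all trapezoid series if
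and only if it counts triangles, quadrangles, pentagons in which any two
adjacent exterior angles have sum at most $\pi$, or hexagons with parallel
opposite sides. In these cases it is a polynomial over $K$ in trapezoid
series.
\end{cor}

\Pf. The words of depth $0$ are those of triangles and parallelograms. The
depth is at most $1$ if and only if any three consecutive angles have sum at
least $\pi$. This always holds for $N\le4$, and for $N=5$ it is the stated
condition. Adding up the $N$ inequalities gives $6\pi\ge N\pi$. So $N\le6$,
and for $N=6$ all of them are equalities. It remains to apply Propositions
\ref{lower} and \ref{upper}.
\ed

Thus for circles in general position Kronecker's identity is the only case
in which a single coefficient of a higher Fukaya product can be expressed
through theta-functions.

\end{document}
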